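\documentclass{article}
\title{Suslin forests from diamond and from small forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{question}[1][Question]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

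\begin{document}
\maketitle

\begin{abstract}
We show that $\diamondsuit$ alone implies the existence of a Suslin $(\omega_1,\omega_2,2)$-forest, and hence of a Suslin algebra of size $\aleph_2$. The forest cannot always be made coherent: the statement that $\diamondsuit$ holds and there is no coherent example is equiconsistent with a Mahlo cardinal. On the other hand, over any model, one Cohen subset of $\omega_1$ adds a coherent Suslin forest of each width $\lambda \leq 2^{\aleph_1}$ below $\aleph_\omega$. If $0^\dagger$ does not exist, it adds one of the largest possible width $2^{\aleph_1}$. We also reduce the hypothesis of Eskew's theorem on adding wide forests by small forcing from a Mahlo cardinal to an inaccessible.
\end{abstract}

Forests are a two-cardinal version of trees, introduced by Jech \cite{jech73}. He forced Suslin $(\omega_1,\lambda,2)$-forests for arbitrary $\lambda$, and asked whether $L$ contains one with $\lambda = \omega_2$. Jech reports that Laver obtained one from $\diamondsuit$ and Silver's principle $W$, but that proof appears to be lost. Eskew \cite{eskew} constructed coherent Suslin forests from a stronger principle $W^*$. He deduced that if $\kappa$ is Mahlo and $\mu<\kappa$ is regular, then $\Col(\mu,<\!\kappa) * \Add(\kappa)$, a forcing of size $\kappa$, adds a coherent Suslin $(\kappa,2^\kappa,2)$-forest. Recently Notaro \cite{notaro} derived $W^*$ for width $\kappa^+$ from diamond and a morass, which answers Jech's question. For the weaker conclusion that some Suslin algebra has no dense subset of size $\aleph_1$, there are also constructions by Jensen from square and a diamond principle (see \cite{dj}), and by Scharfenberger-Fabian from $\diamondsuit^+$ \cite{sf}.

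Here we examine how much of these hypotheses is needed. Our tool is a cofinal Kurepa family, which exists in ZFC on every $\omega_n$. We first show that an inaccessible suffices for Eskew's conclusion, and that at $\omega_1$ no large cardinal is needed: under CH, one Cohen subset of $\omega_1$ adds a coherent Suslin $(\omega_1,\lambda,2)$-forest for every $\lambda \leq 2^{\aleph_1}$ that carries such a family (Corollary~\ref{smallcor}). Next we turn to constructions without forcing. After replacing the morass by square in the coherent case, we prove our main result, that $\diamondsuit$ by itself gives a Suslin $(\omega_1,\omega_2,2)$-forest (Corollary~\ref{main}). This recovers Laver's theorem and removes $W$ from it. Finally, we show that even $\diamondsuit^+$ does not give a coherent one, and that the failure of the coherent version under $\diamondsuit$ has exactly the strength of a Mahlo cardinal (Theorem~\ref{mahlo}). The cases that we leave open are stated as questions.

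Throughout, $\mu$ is an infinite regular cardinal and $\kappa = \mu^+$, except when $\kappa$ is an inaccessible that is about to be collapsed. We use the terminology of \cite{eskew}.

\begin{definition}
A $(\kappa,X,2)$-\emph{forest} is a set $F$ of functions into $2$ such that, writing $F_z = \{ f \in F : \dom(f) = z \}$:
\begin{enumerate}[(1)]
\item The domains of members of $F$ are exactly the sets in $\mathcal{P}_\kappa(X)$.
\item If $y \subseteq z \in \mathcal{P}_\kappa(X)$, then $F_y = \{ f \restriction y : f \in F_z \}$.
\end{enumerate}
\end{definition}

We call $|X|$ the \emph{width} of $F$, and regard $F$ as a forcing under reverse inclusion. It is \emph{Suslin} if it is $\kappa$-c.c., \emph{Aronszajn} if it has no strictly $\subseteq$-increasing sequence of length $\kappa$, and \emph{thin} if every $F_z$ has size $<\kappa$. For $S \subseteq X$, let $F \restriction S = \{ f \in F : \dom(f) \subseteq S \}$. Let $f + d$ be the result of switching the values of $f$ on $d \cap \dom(f)$.

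Two functions \emph{cohere} if they differ at fewer than $\mu$ points of their common domain, and a set of functions is \emph{coherent} if any two of its members cohere. We call a forest \emph{uniform} if it is coherent and closed under $f \mapsto f + d$ for $|d| < \mu$. Members of a uniform forest are compatible just when they agree on their common domain. A Suslin forest closed under finite modifications is Aronszajn, and its completion is a $\kappa$-Suslin algebra of size at least $|X|$; see \cite{eskew}. By a theorem of Solovay \cite[Theorem 30.20]{jech}, its width is then at most $2^\kappa$.

Every proof of the Suslin property below ends with the following observation.

\begin{lemma}
\label{count}
If $A$ is an antichain in a forest $F$, and every member of $F_z$ extends a member of $A$, then $|A| \leq |F_z|$.
\end{lemma}

\begin{proof}
Each $a \in A$ is compatible with some $g \in F_z$, and so it is the unique member of $A$ that $g$ extends. $\square$
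\end{proof}

The next lemma is the usual way of sealing an antichain, with a side condition added.

\begin{lemma}
\label{seal}
Assume $\mu^{<\mu} = \mu$, and let $\delta < \kappa$ have cofinality $\mu$. Let $\langle z_i : i < \delta \rangle$ be an increasing sequence of sets of size $\leq \mu$ with union $z$, and let $f : z \to 2$. Suppose $O$ is a set of functions and $\mathcal{Y}$ is a family of at most $\mu$ sets, such that:
\begin{enumerate}[(a)]
\item Every $g : z_i \to 2$ that coheres with $f$ has an extension $g' : z_{i+1} \to 2$ in $O$ that coheres with $f$.
\item Every union of $<\mu$ members of $\mathcal{Y}$ misses $z_{i+1} \setminus z_i$ for cofinally many $i < \delta$.
\end{enumerate}
Then there is $c \subseteq z$, meeting each $z_i$ and each $y \in \mathcal{Y}$ in $<\mu$ points, such that $f + c + d$ extends a member of $O$ for every $d \in \mathcal{P}_\mu(z)$.
\end{lemma}

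\begin{proof}
List $\mathcal{Y} \cup \{\emptyset\}$ as $\langle y_\nu : \nu < \mu \rangle$ and $\mathcal{P}_\mu(z)$ as $\langle d_\nu : \nu < \mu \rangle$. Choose a strictly increasing cofinal sequence $\langle i_\nu : \nu < \mu \rangle$ in $\delta$ such that $d_\nu \subseteq z_{i_\nu}$, and $w_\nu = z_{i_\nu+1} \setminus z_{i_\nu}$ misses $\bigcup_{\tau \leq \nu} y_\tau$. Recursively apply (a) to
\[ g = \Big(f + \bigcup_{\tau<\nu} c_\tau + d_\nu\Big) \restriction z_{i_\nu}, \]
and let $c_\nu$ be the set of points of $w_\nu$ where $g'$ differs from $f$. Then $|c_\nu| < \mu$, and $c = \bigcup_{\nu<\mu} c_\nu$ is as required. $\square$
\end{proof}

\section{Kurepa families}

\begin{definition}
A family $\mathcal{K} \subseteq \mathcal{P}_\kappa(\lambda)$ is \emph{Kurepa} if $|\{ K \cap z : K \in \mathcal{K} \}| \leq \mu$ for every $z \in \mathcal{P}_\kappa(\lambda)$. It is \emph{cofinal} if every such $z$ is contained in a member of $\mathcal{K}$.
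\end{definition}

A union of $\mu$ Kurepa families is Kurepa. So is the closure of a Kurepa family under finite unions, finite intersections, and initial segments. We need the following known result; see \cite[Section 7.6]{walks} and \cite[Section 2]{brian}.

\begin{theorem}
\label{kurepa}
There is a cofinal Kurepa family in $\mathcal{P}_{\omega_1}(\lambda)$ for every $\lambda < \aleph_\omega$. If $0^\dagger$ does not exist, there is one for every $\lambda$.
\end{theorem}

Coherent sets can be extended along Kurepa families by a standard argument (compare \cite{kosz} and \cite{eskew}):

\begin{lemma}
\label{ext}
Let $E$ be a coherent set of functions into $2$ whose domains form a Kurepa family in $\mathcal{P}_\kappa(\lambda)$. For every $z \in \mathcal{P}_\kappa(\lambda)$, some $f : z \to 2$ coheres with all members of $E$.
\end{lemma}

\begin{proof}
Choose $f_\nu \in E$, for $\nu<\mu$, so that every set $\dom(g) \cap z$ with $g \in E$ is some $\dom(f_\nu) \cap z$. Let $f(x) = f_\nu(x)$ for the least $\nu$ with $x \in \dom(f_\nu)$, and let $f(x) = 0$ if there is none. Since $\mu$ is regular, $f$ coheres with each $f_\nu$, and therefore with each $g \in E$. $\square$
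\end{proof}

The following property will supply clause (b) of Lemma~\ref{seal}.

\begin{definition}
A \emph{rank} on $\mathcal{K} \subseteq \mathcal{P}_\kappa(\lambda)$ is a function $\rk : \mathcal{K} \to \kappa$ with the following property. For every $\beta<\kappa$ and every increasing sequence $\langle z_i : i < \kappa \rangle$ in $\mathcal{P}_\kappa(\lambda)$, there is $\gamma < \kappa$ such that each union of $<\mu$ sets of rank $<\beta$ misses $z_{i+1} \setminus z_i$ for some $i < \gamma$.
\end{definition}

\begin{lemma}
\label{rank}
Every cofinal Kurepa family in $\mathcal{P}_{\omega_1}(\lambda)$ has a rank.
\end{lemma}

\begin{proof}
Enumerate the family as $\mathcal{K} = \{ K_\nu : \nu < \Lambda \}$. For countable $x \subseteq \lambda$, let $m(x)$ be the least $\nu$ with $x \subseteq K_\nu$. Note that $m$ is monotone. Put
\[ \rk(K) = \otp \{ m(K \cap L) : L \in \mathcal{K} \}, \]
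which is a countable ordinal.

Let $\beta$ and $\langle z_i : i < \omega_1 \rangle$ be given, and let $X = \bigcup_i z_i$. For $\xi < \omega_1$, choose strictly increasing ordinals $i_\xi < \omega_1$ and sets $L_\xi \in \mathcal{K}$ such that:
\begin{enumerate}[(1)]
\item $X \cap K_{m(K \cap L_\zeta)} \subseteq z_{i_\xi}$ for all $K \in \mathcal{K}$ and $\zeta < \xi$.
\item $L_\xi \supseteq z_{i_\xi+1} \cup \bigcup_{\zeta<\xi} L_\zeta$.
\end{enumerate}
This is possible because (1) involves only countably many sets.

For $K \in \mathcal{K}$, let $A_K$ be the set of $\xi$ such that $K$ meets $z_{i_\xi+1} \setminus z_{i_\xi}$. If $\zeta < \xi \in A_K$, then $K \cap L_\xi \not\subseteq K_{m(K \cap L_\zeta)}$, so $m(K \cap L_\zeta) < m(K \cap L_\xi)$. Hence $\otp(A_K) \leq \rk(K)$. The ordinal power $\omega^\beta$ is not covered by finitely many sets of order type $<\beta$, so $\gamma = i_{\omega^\beta}$ works. $\square$
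\end{proof}

\begin{lemma}
\label{levy}
Suppose $\kappa$ is inaccessible, $\mu < \kappa$ is regular, and $G \subseteq \Col(\mu,<\!\kappa)$ is generic. In $V[G]$, for every $\lambda$, the family $\mathcal{K} = \mathcal{P}_\kappa(\lambda)^V$ is cofinal and Kurepa, and $K \mapsto |K|^V$ is a rank on it.
\end{lemma}

\begin{proof}
The family is cofinal by the $\kappa$-c.c., and it is then Kurepa because $\kappa$ is a strong limit in $V$. Let $\beta$ and $\langle z_i : i < \kappa \rangle$ be given in $V[G]$, and let $X = \bigcup_i z_i$. By the $\kappa$-c.c., $V$ contains a sequence $\langle y_i : i < \kappa \rangle$ from $\mathcal{K}$ with $z_{i+1} \subseteq y_i$, and a club $C \subseteq \kappa$ such that $X \cap y_j \subseteq z_i$ whenever $j < i \in C$. The sets $w_i = y_i \setminus \bigcup_{j<i} y_j$, for $i \in C$, are pairwise disjoint, and $z_{i+1} \setminus z_i \subseteq w_i$.

By $\mu$-closure, a union of $<\mu$ sets of rank $<\beta$ lies in $V$, where it has size at most $\nu = \max(|\beta|^V,\mu)$. So it misses one of the first $(\nu^+)^V$ sets $w_i$. $\square$
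\end{proof}

\section{Suslin forests by small forcing}

In the next theorem, each coordinate of the generic proposes a function on all of $\lambda$, together with a bound on the rank. We accept the proposal on every set of small rank where it coheres with the earlier decisions.

\begin{theorem}
\label{small}
Assume $\mu^{<\mu} = \mu$, $2^\mu = \kappa$, and $\kappa \leq \lambda \leq 2^\kappa$. Suppose $\mathcal{K} \subseteq \mathcal{P}_\kappa(\lambda)$ is a cofinal Kurepa family with a rank. Then $\Add(\kappa)$ adds a uniform Suslin $(\kappa,\lambda,2)$-forest.
\end{theorem}

\begin{proof}
Fix distinct $b_\zeta \in 2^\kappa$ for $\zeta < \lambda$. As in \cite{ek}, let $\mathcal{H}$ consist of the characteristic functions of the sets $\{ \zeta < \lambda : b_\zeta \restriction \gamma \in s \}$, where $\gamma < \kappa$, $s \subseteq 2^\gamma$, and $|s| \leq \mu$. Then $|\mathcal{H}| \leq \kappa$, and every partial function from $\lambda$ to $2$ of size $\leq \mu$ extends to a member of $\mathcal{H}$.

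Let $\mathbb{P}$ be the set of sequences of length $<\kappa$ from $\mathcal{H} \times \kappa$, ordered by extension. This is equivalent to $\Add(\kappa)$. For $p = \langle (h_\alpha,\beta_\alpha) : \alpha < \ell \rangle$, recursively let $E_\alpha$ be the set of all functions $h_\alpha \restriction K$, with $K \in \mathcal{K}$ and $\rk(K) < \beta_\alpha$, that cohere with every member of $\bigcup_{\alpha' < \alpha} E_{\alpha'}$. The set $E(p) = \bigcup_{\alpha<\ell} E_\alpha$ is coherent, and it grows as $p$ is extended. We claim:
\begin{enumerate}
\item[($*$)] If $z \in \mathcal{P}_\kappa(\lambda)$ and $f : z \to 2$ coheres with all members of $E(p)$, then for some $q \leq p$, $f$ extends to a member of $E(q)$.
\end{enumerate}
To see this, take $K \in \mathcal{K}$ containing $z$. Lemma~\ref{ext} gives $f' : K \to 2$ cohering with all members of $E(p) \cup \{f\}$, and after $<\mu$ changes we have $f' \supseteq f$. Choose $h \in \mathcal{H}$ extending $f'$, and append $(h,\rk(K)+1)$ to $p$.

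Say that $p$ \emph{covers} $z$ if $z$ is contained in the domain of a member of $E(p)$. By $(*)$ and Lemma~\ref{ext}, densely many conditions cover any given $z \in \mathcal{P}_\kappa(\lambda)$. So if $G$ is generic, closing $\bigcup_{p \in G} E(p)$ under restrictions and $<\mu$ modifications gives a uniform $(\kappa,\lambda,2)$-forest $F$. A condition that covers $z$ decides $\dot{F}_z$, which has size at most $\mu$.

Suppose $p$ forces that $\dot{A}$ is a maximal antichain in $\dot{F}$. Using $\kappa$-closure, build in $V$ a decreasing sequence $\langle p_i : i < \kappa \rangle$ below $p$ and an increasing sequence $\langle z_i : i < \kappa \rangle$ in $\mathcal{P}_\kappa(\lambda)$ such that:
\begin{enumerate}[(1)]
\item $p_i$ covers $z_i$. We write $F_{z_i}$ for the value it decides.
\item Each $g \in F_{z_i}$ has an extension $g' \in F_{z_{i+1}}$ that $p_{i+1}$ forces to extend a member of $\dot{A}$.
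\end{enumerate}
For $\beta,j < \kappa$, the definition of a rank gives $\gamma(\beta,j) < \kappa$ such that each union of $<\mu$ sets of rank $<\beta$ misses $z_{i+1} \setminus z_i$ for some $i$ with $j \leq i < \gamma(\beta,j)$. Choose $\delta<\kappa$ of cofinality $\mu$ that is closed under this function, and such that every ordinal $\beta_\alpha$ occurring in $q = \bigcup_{i<\delta} p_i$ is below $\delta$.

Let $z = \bigcup_{i<\delta} z_i$, and let $f : z \to 2$ cohere with all members of $E(q)$. Let $O$ be the set of functions $g'$ chosen in (2) for $i<\delta$, and let $\mathcal{Y} = \{ \dom(g) \cap z : g \in E(q) \}$. Then $|\mathcal{Y}| \leq \mu$. The ranks of fewer than $\mu$ domains from $E(q)$ are bounded below $\delta$, so Lemma~\ref{seal} applies and gives a set $c$. The function $f + c$ still coheres with all members of $E(q)$. By $(*)$, some $q' \leq q$ forces $f + c \in \dot{F}$. Then $q'$ forces that every member of $\dot{F}_z$ extends a member of $\dot{A}$, and hence that $|\dot{A}| \leq \mu$. $\square$
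\end{proof}

\begin{corollary}
\label{smallcor}
\begin{enumerate}[(a)]
\item Assume CH. If $\omega_1 \leq \lambda \leq 2^{\aleph_1}$ and $\mathcal{P}_{\omega_1}(\lambda)$ contains a cofinal Kurepa family, then $\Add(\omega_1)$ adds a uniform Suslin $(\omega_1,\lambda,2)$-forest.
\item Every extension by $\Add(\omega_1)$ satisfies the following. There is a uniform Suslin $(\omega_1,\omega_n,2)$-forest whenever $1 \leq n < \omega$ and $\aleph_n \leq 2^{\aleph_1}$. If $0^\dagger$ does not exist, there is a uniform Suslin $(\omega_1,2^{\aleph_1},2)$-forest.
\item If $\kappa$ is inaccessible and $\mu < \kappa$ is regular, then $\Col(\mu,<\!\kappa) * \Add(\kappa)$ adds a uniform Suslin $(\kappa,2^\kappa,2)$-forest.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (c), combine Theorem~\ref{small} with Lemmas~\ref{rank} and~\ref{levy}. For (b), write $\Add(\omega_1)$ as a product of two copies of itself. The first forces CH, and the second then preserves cardinals and the value of $2^{\aleph_1}$. Apply (a) and Theorem~\ref{kurepa} in the intermediate model. $\square$
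\end{proof}

We do not know whether the hypothesis on $\mathcal{K}$ can be dropped.

\begin{question}
If $\mu^{<\mu} = \mu$ and $2^\mu = \kappa$, must $\Add(\kappa)$ add a uniform Suslin $(\kappa,2^\kappa,2)$-forest?
\end{question}

\section{Suslin forests from diamond}

In this section the width is $\kappa^+$. For $\eta < \kappa^+$, fix distinct $b_\eta \in 2^\kappa$ and surjections $e_\eta : \kappa \to \eta+1$, with $e_\eta$ bijective when $\eta \geq \kappa$. Let $E^\kappa_\mu = \{ \alpha < \kappa : \cf(\alpha) = \mu \}$. We begin with a coherent construction. The use of square with diamond in place of a morass goes back to Jensen's work in \cite{dj}; see also \cite{lr}.

\begin{theorem}
\label{square}
Assume $\mu^{<\mu} = \mu$, $\diamondsuit(E^\kappa_\mu)$, and $\square_\kappa$. Then there is a uniform Suslin $(\kappa,\kappa^+,2)$-forest.
\end{theorem}

\begin{proof}
Let $\vec{C} = \langle C_\eta \rangle$ witness $\square_\kappa$, and let $\chi$ be a large regular cardinal. For $\alpha < \kappa$, let $\mathcal{M}_\alpha$ be the family of sets $x = N \cap (\xi+1) = e_\xi[\alpha]$, where $N \prec H_\chi$ contains $\vec{C},\vec{b},\vec{e}$, $N \cap \kappa = \alpha$, and $\xi \in N \cap \kappa^+$. The union of these families is cofinal in $\mathcal{P}_\kappa(\kappa^+)$.

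Let $\eta$ be a limit point of such an $x$. If $\eta \in N$, then $\otp(C_\eta) < \alpha$, since $\cf(\eta) < \kappa$. If $\eta \notin N$, then the least ordinal $\zeta \in N$ above $\eta$ has cofinality $\kappa$, and $C_\eta = C_\zeta \cap \eta = C_\zeta \cap N$ has order type $\alpha$. In both cases $C_\eta \subseteq N$, so
\[ x \cap \eta = \bigcup_{\zeta \in C_\eta} e_\zeta[\alpha]. \]
This has two consequences.
\begin{enumerate}[(1)]
\item $\mathcal{M}_\alpha$ is Kurepa. For fixed $z$, a nonempty set $x \cap z$ with $x \in \mathcal{M}_\alpha$ is determined by its supremum and by whether the supremum is attained.
\item If $x' \in \mathcal{M}_\beta$ and $\beta < \alpha$, then $x \cap x' \subseteq e_\xi[i]$ for some $i < \alpha$. It suffices to cover $x \cap x'$ by a set in $N$ of size $\leq \mu$. Let $\eta = \sup(x \cap x')$. If $\eta \in x \cap x'$, use $e_\eta[\beta]$. Otherwise $\eta$ is a limit point of both sets. Then $\otp(C_\eta) \leq \beta$, so $\eta \in N$, and we use $\bigcup_{\zeta \in C_\eta} e_\zeta[\beta]$.
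\end{enumerate}

Diamond implies $2^\mu = \kappa$. So we may fix a sequence $\langle (X_\alpha,U_\alpha,O_\alpha) : \alpha \in E^\kappa_\mu \rangle$ that guesses $(X \restriction (\alpha \times \alpha), U \cap 2^{<\alpha}, O \cap 2^{<\alpha})$ stationarily often, whenever $X : \kappa \times \kappa \to 2$ and $U,O \subseteq 2^{<\kappa}$ have levels of size $\leq \mu$.

Suppose the rows $X_\alpha(i,\cdot)$ are distinct, and there is $\phi \in 2^\alpha$ such that all proper initial segments of $\phi$ are in $U_\alpha$, and all $<\mu$ modifications of $\phi$ extend members of $O_\alpha$. Pick such a $\phi$, and let $h_\alpha : \kappa^+ \to 2$ satisfy $h_\alpha(\zeta) = \phi(i)$ whenever $b_\zeta \restriction \alpha = X_\alpha(i,\cdot)$. For all other $\alpha<\kappa$, let $h_\alpha$ be constant.

At stage $\alpha<\kappa$ we choose a function on each $x \in \mathcal{M}_\alpha$. First take $h_\alpha \restriction x$ for all those $x$ where it coheres with the functions from earlier stages. Then treat the remaining $x$ one at a time, using (1) and Lemma~\ref{ext} to maintain coherence. The chosen functions generate a uniform forest $F$.

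If $F$ is not Suslin, then for some $\xi \geq \kappa$ there is a maximal antichain $A$ in $F \restriction (\xi+1)$ of size $\kappa$. Let $U$ be the set of functions $g \circ (e_\xi \restriction i)$, for $i<\kappa$ and $g \in F_{e_\xi[i]}$. Let $O$ consist of those for which $g$ extends a member of $A$, and let $X(i,j) = b_{e_\xi(i)}(j)$. Choose a continuous, strictly increasing sequence $\langle \gamma_i : i < \kappa \rangle$ such that each member of $U$ of length $\gamma_i$ has an extension in $O$ of length $\gamma_{i+1}$. Take $\alpha \in E^\kappa_\mu$ where $(X,U,O)$ is guessed, with $\alpha = \gamma_\alpha = N \cap \kappa$ for some $N$ as above containing $\xi$.

The rows of $X_\alpha$ are distinct by elementarity. Lemma~\ref{seal}, with $z_i = \gamma_i$, $\mathcal{Y} = \emptyset$, and any $f \in U$ of length $\alpha$, shows that some $\phi$ was picked. Let $x = e_\xi[\alpha]$. Then $h_\alpha \restriction x = \phi \circ e_\xi^{-1}$, and its restrictions to the sets $e_\xi[i]$, $i<\alpha$, are in $F$. By (2), it was accepted at stage $\alpha$. So every member of $F_x$ extends a member of $A$, contrary to Lemma~\ref{count}. $\square$
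\end{proof}

For the rest of the section, $\mu = \omega$, and we do without square. A diamond sequence sees only a copy of the set on which an antichain should be sealed, and there may now be too many copies to treat them all in one forest. We will attach approximations of a forest to the nodes of a Suslin tree, and maintain pairs of nodes such that each copy is treated by at least one node of the pair. This is enough to refute a name for an uncountable antichain. The pairs play a role similar to the promises of Jensen and Shelah (\cite{dj}, \cite[Chapter V]{shelah}).

Fix a cofinal Kurepa family $\mathcal{K} \subseteq \mathcal{P}_{\omega_1}(\omega_2)$ that is closed under initial segments. For $K \in \mathcal{K}$, let $\overline{K}$ be its closure in the order topology, which is countable. Let $r(K)$ be the least $\beta < \omega_1$ such that:
\begin{enumerate}[(R1)]
\item $\otp(K) < \beta$.
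\item The sequences $b_\eta \restriction \beta$, for $\eta \in \overline{K}$, are distinct.
\item $K \cap \eta \subseteq e_\eta[\beta]$ for all $\eta \in \overline{K}$.
\end{enumerate}
Call $Y \subseteq \omega_2$ \emph{$\beta$-closed} if $e_\zeta[\beta] \subseteq Y$ for all $\zeta \in Y$. For each $K \in \mathcal{K}$, choose $K^+ \in \mathcal{K}$ that includes an $r(K)$-closed superset of $K$, and put
\[ \rho(K) = \sup \{ r(K), r(K^+), r(K^{++}), \dots \}. \]
Let $J_\beta$ be the ideal generated by the finite sets and the $K \in \mathcal{K}$ with $r(K) < \beta$. Define $I_\beta \subseteq J_\beta$ in the same way from $\rho$. The sequence $\langle I_\beta : \beta < \omega_1 \rangle$ is increasing and continuous, with union $\mathcal{P}_{\omega_1}(\omega_2)$.

For an ideal $I$ of countable sets, an \emph{$I$-forest} is a coherent set of functions into $2$, closed under restrictions and finite modifications, whose set of domains is $I$. Applying Lemma~\ref{ext} to the generators one at a time, we see that every $I_\beta$-forest extends to an $I_{\beta+1}$-forest.

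\begin{definition}
Let $\beta<\omega_1$, and let $v \in \mathcal{K}$ be nonempty with no maximum. Define the ideal
\[ \mathcal{N}(v,\beta) = \{ Y \subseteq \omega_2 : (\exists \zeta < \sup v)\ (Y \cap v) \setminus \zeta \in J_\beta \}. \]
If $F$ is an $I$-forest, $v \in I$, and $O \subseteq F_v$, we call $(v,O)$ a \emph{$\beta$-test} for $F$ when:
\begin{enumerate}[(1)]
\item $v \notin \mathcal{N}(v,\beta)$.
\item For every $Y \in \mathcal{N}(v,\beta)$, $g \in F_v$, and finite $D$, there is a finite $c \subseteq v \setminus Y$ such that $g + c + d \in O$ for all $d \subseteq D$.
\end{enumerate}
\end{definition}

Note that this depends on $F$ only through $F_v$.

\begin{lemma}
\label{tests}
Let $F$ be a uniform $(\omega_1,\omega_2,2)$-forest that is not Suslin. Let $\xi < \omega_2$ be least such that $F \restriction \xi$ is not Suslin, and let $A$ be an uncountable maximal antichain in $F \restriction \xi$. For every $\beta < \omega_1$, there is a $\beta$-test $(v,O)$ for $F$ such that $v \subseteq \xi$ and every member of $O$ extends a member of $A$.
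\end{lemma}

\begin{proof}
Call $S \subseteq \xi$ \emph{tame} if $S \setminus \zeta$ is countable for some $\zeta < \xi$. In this case $F \restriction S$ is Suslin, because $F \restriction \zeta$ is Suslin and $F_{S \setminus \zeta}$ is countable. In particular $\xi$ is not tame, so it is a limit ordinal.

For finite $D \subseteq \xi$, let $E_D$ be the set of $a \in F \restriction \xi$ such that $a + d$ extends a member of $A$ for all $d \subseteq D$. This is a finite intersection of dense open sets. So for tame $S$, there is a countable $B(S,D) \subseteq E_D$ such that $\{ a \restriction S : a \in B(S,D) \}$ is predense in $F \restriction S$. Let $w(S,D)$ be the union of the domains of the members of $B(S,D)$.

Take a countable $M \prec H_\chi$, for large $\chi$, containing $\xi$, $\beta$, $e_\xi$, and the function $B$. Let $\eta = \sup(M \cap \xi)$, and choose $v \in \mathcal{K}$ with $M \cap \xi \subseteq v \subseteq \eta$. Let $O$ be the set of members of $F_v$ that extend a member of $A$.

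To check clause (2), let $Y$, $g$, and $D$ be given. We may assume $Y,D \subseteq v$. Put $D' = D \cap M$. We claim that there is a tame $S \in M$ with $Y \cap w(S,D') \subseteq S$. Fix $\zeta_0 \in M \cap \xi$ such that $Y \setminus \zeta_0$ is covered by finitely many $K \in \mathcal{K}$ with $r(K) < \beta$.

Case 1: $\cf(\xi) = \omega$. Then $\eta = \xi$. For each of these $K$, the set $K \cap \xi$ is bounded in $\xi$, or else it is contained in $e_\xi[\beta]$ by (R3). So for some $\zeta \in M \cap \xi$, $Y$ is contained in $S = \zeta \cup (e_\xi[\beta] \cap \xi)$.

Case 2: $\cf(\xi) = \omega_1$. Choose in $M$ a strictly increasing sequence $\langle \zeta_i : i \leq \omega^\beta \rangle$ in $\xi$, starting at $\zeta_0$, with $w(\zeta_i,D') \subseteq \zeta_{i+1}$. Each $\zeta_i$ is in $M$. By (R1), $Y \setminus \zeta_0$ has order type $<\omega^\beta$, so it misses some interval $[\zeta_i,\zeta_{i+1})$. Let $S = \zeta_i$.

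Given $S$, choose $a \in B(S,D')$ that agrees with $g$ on $S \cap \dom(a)$. Note that $\dom(a) \subseteq M \cap \xi \subseteq v$. The set $c$ where $a$ and $g$ differ is finite and contained in $w(S,D') \setminus S$, so it misses $Y$. For $d \subseteq D$, the function $g + c + d$ extends $a + (d \cap M)$, and is therefore in $O$.

If clause (1) failed, then clause (2) with $Y = v$ would give $O = F_v$, and $A$ would be countable by Lemma~\ref{count}. $\square$
\end{proof}

A \emph{code} is a pair $k = (a,B)$, where $a \subseteq \omega_1$ and $B \subseteq 2^a$ are countable. Its \emph{copy at $\eta$} is the pair $(v,O)$, where $v = e_\eta[a]$ and $O = \{ g \in 2^v : g \circ (e_\eta \restriction a) \in B \}$. Every test $(v,O)$ is the copy of some code at $\sup v$.

\begin{definition}
A \emph{scheme} at a limit ordinal $\alpha < \omega_1$ consists of an $I_\alpha$-forest $F$ and a sequence $\langle (\beta_n,x_n,k_n) : n < \omega \rangle$, where the $\beta_n$ are strictly increasing with supremum $\alpha$, each $x_n \in 2^\alpha$, and each $k_n$ is a code.

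For $s = (n,\eta) \in \omega \times \omega_2$, let $(v_s,O_s)$ be the copy of $k_n$ at $\eta$. We call $s$ a \emph{task of level $n$} if $(v_s,O_s)$ is a $\beta_n$-test for $F$, and
\[ \sup v_s = \eta, \qquad \rho(v_s) < \beta_{n+1}, \qquad b_\eta \restriction \alpha = x_n. \]
A set $Y$ \emph{blocks} this task if $Y \notin \mathcal{N}(v_s,\beta_n)$. Let $\mathcal{S}(Y)$ be the set of tasks blocked by $Y$. We call $Y$ \emph{saturated} if $v_s \subseteq Y$ for all $s \in \mathcal{S}(Y)$.
\end{definition}

Fix a scheme for the next three lemmas. Finite sets block no tasks, $s \in \mathcal{S}(v_s)$, and $\mathcal{S}(Y \cup Y') = \mathcal{S}(Y) \cup \mathcal{S}(Y')$. It follows that the saturated sets are closed under finite unions and intersections, and that $\mathcal{S}(Y) = \{ s : v_s \subseteq Y \}$ for saturated $Y$.

\begin{lemma}
\label{sat}
\begin{enumerate}[(a)]
\item $\mathcal{S}(Y)$ is finite for every $Y \in J_\alpha$.
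\item For each task $s$, all members of $\mathcal{S}(v_s) \setminus \{s\}$ have lower level than $s$.
\item There is a Kurepa family $\mathcal{C}$ of saturated sets, containing the finite sets and closed under finite unions and intersections, such that $\mathcal{C} \cap I_\beta$ generates $I_\beta$ for every $\beta \geq \alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $K \in \mathcal{K}$ and $r(K) < \beta_m$. Then $K$ blocks no task of level $\geq m$. If it blocks $(n,\eta)$, then $\eta \in \overline{K}$ and $b_\eta \restriction \alpha = x_n$. So by (R2), it blocks at most one task of each level. This proves (a) and (b).

For (c), we first note that every $\alpha$-closed set $Y$ is saturated. If $Y$ blocks $s$, then $Y \cap v_s$ is cofinal in $v_s$. For each $\zeta \in Y \cap v_s$, (R3) gives $v_s \cap \zeta \subseteq e_\zeta[\alpha] \subseteq Y$. Hence $v_s \subseteq Y$.

Let $K^\circ$ be the largest $\alpha$-closed subset of $K$. If $z$ is $\alpha$-closed, then $K^\circ \cap z = (K \cap z)^\circ$. Every countable set is contained in a countable $\alpha$-closed set, so $\{ K^\circ : K \in \mathcal{K} \}$ is Kurepa. Take this family together with $\mathcal{K}$ and the finite sets, and close under finite unions and intersections. Let $\mathcal{C}$ be the set of saturated members of the result.

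Suppose $\beta \geq \alpha$ and $\rho(K) < \beta$. If $r(K) \geq \alpha$, then $K \subseteq (K^+)^\circ \in \mathcal{C} \cap I_\beta$, since $\rho(K^+) \leq \rho(K)$. If $r(K) < \alpha$, let $\mathcal{S}'$ be the least set of tasks that includes $\mathcal{S}(K)$, and includes $\mathcal{S}(v_s)$ whenever it contains $s$. This is finite by (a) and (b), so $K \cup \bigcup_{s \in \mathcal{S}'} v_s \in \mathcal{C} \cap I_\beta$. $\square$
\end{proof}

Say that a pair of functions $h = (h^0,h^1)$ \emph{passes} $s$ if $h^l \restriction v_s \in O_s$ for some $l < 2$. It \emph{$D$-passes} $s$ if $(h^0 + d^0, h^1 + d^1)$ passes $s$ for all $d^0,d^1 \subseteq D$.

\begin{definition}
Let $I \supseteq I_\alpha$, and let $F^0,F^1$ be $I$-forests extending $F$. A set $C \in \mathcal{C} \cap I$ is \emph{good} for $(F^0,F^1)$ if the following hold for every $h \in F^0_C \times F^1_C$:
\begin{enumerate}[(G1)]
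\item $h$ passes all but finitely many tasks in $\mathcal{S}(C)$.
\item For every $l < 2$, $Y \in \mathcal{C}$, and finite $D$, one can change $h^l$ on a finite subset of $C \setminus Y$ so that the resulting pair $D$-passes all tasks in $\mathcal{S}(C) \setminus \mathcal{S}(Y)$.
\end{enumerate}
The pair $(F^0,F^1)$ is \emph{good} if every $C \in \mathcal{C} \cap I$ is good for it.
\end{definition}

The definition is symmetric in $F^0$ and $F^1$. The goodness of $C$ depends only on $F^0_C$ and $F^1_C$, and in (G2) it suffices to consider $Y,D \subseteq C$.

\begin{lemma}
\label{base}
\begin{enumerate}[(a)]
\item The pair $(F,F)$ is good.
\item If $C_0,C_1$ are good for $(F^0,F^1)$, then so is every $C \in \mathcal{C}$ with $C \subseteq C_0 \cup C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $C \in \mathcal{C} \cap I_\alpha$. Since $\mathcal{S}(C)$ is finite, only (G2) needs proof. List $\mathcal{S}(C) \setminus \mathcal{S}(Y)$ as $s_0,\dots,s_{m-1}$ in nondecreasing order of level. By Lemma~\ref{sat}(b), the set $Y_j = Y \cup \bigcup_{i<j} v_{s_i}$ does not block $s_j$. So for each $j$ in turn, the definition of a test lets us change $h^l$ on a finite subset of $v_{s_j} \setminus Y_j$ to make the pair $D$-pass $s_j$. This does not disturb the earlier tasks.

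For (b), it is clear that $C_0 \cup C_1$ satisfies (G1). To get (G2) for it, apply (G2) for $C_0$ with $Y$, and then (G2) for $C_1$ with $Y \cup C_0$. Both clauses pass to $C$ by extending $h$ to $C_0 \cup C_1$ and restricting afterwards. $\square$
\end{proof}

The key point is that one side of a good pair may be extended arbitrarily.

\begin{lemma}
\label{partner}
Suppose $\beta \geq \alpha$, $(F^0,F^1)$ is a good pair of $I_\beta$-forests, and $G^0 \supseteq F^0$ is an $I_{\beta+1}$-forest. Then there is an $I_{\beta+1}$-forest $G^1 \supseteq F^1$ such that $(G^0,G^1)$ is good.
\end{lemma}

\begin{proof}
We adjoin the members of $\mathcal{C} \cap I_{\beta+1}$ one at a time, taking unions at limits. Suppose $G^1$ has been defined on an ideal $I$, with $I_\beta \subseteq I \subseteq I_{\beta+1}$, that is generated by good sets. Let $C \in \mathcal{C} \cap I_{\beta+1}$. By Lemma~\ref{base}(b), it suffices to find $h^1 : C \to 2$, cohering with the part of $G^1$ already defined, such that $C$ is good when $G^1_C$ is the set of finite modifications of $h^1$.

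As $\mathcal{C}$ is Kurepa, there is a sequence $\emptyset = C_0 \subseteq C_1 \subseteq \cdots$ in $\mathcal{C} \cap I$ that generates $I \cap \mathcal{P}(C)$. Each $C_j$ is good, and $C = \bigcup_j C_j$. Also $\mathcal{S}(C) = \bigcup_j \mathcal{S}(C_j)$, since $v_s \in I_\alpha$ for every task $s$. Let $\langle (l_j,Y_j,E_j,d^0_j,d^1_j) : j < \omega \rangle$ list all tuples in which $l_j<2$, $Y_j \in \mathcal{C} \cap \mathcal{P}(C)$, and the last three entries are finite subsets of $C$.

Fix $h^0 \in G^0_C$. Suppose $h^1 \restriction C_j \in G^1_{C_j}$ has been defined. Apply (G2) for $C_j$ to the restriction of $(h^0 + d^0_j, h^1 + d^1_j)$ to $C_j$, with parameters $l_j,Y_j,E_j$. Let $c_j \subseteq C_j \setminus Y_j$ be the resulting finite set of changes. We do not make these changes, but only record them in
\[ D_j = \bigcup_{i \leq j} (c_i \cup E_i \cup d^0_i \cup d^1_i). \]
Now extend $h^1 \restriction C_j$ to a member of $G^1_{C_{j+1}}$. By (G2) for $C_{j+1}$, with parameters $1,C_j,D_j$, we can choose the extension so that $(h^0,h^1)$ $D_j$-passes all tasks in $\mathcal{S}(C_{j+1}) \setminus \mathcal{S}(C_j)$.

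This defines $h^1$, and it coheres with the previous part of $G^1$. Since the sets $D_j$ increase, $(h^0,h^1)$ $D_j$-passes every task in $\mathcal{S}(C) \setminus \mathcal{S}(C_j)$. Consider the pair $h' = (h^0 + d^0_j, h^1 + d^1_j)$. It passes all of these tasks, and it passes all but finitely many tasks in $\mathcal{S}(C_j)$ because $C_j$ is good. This gives (G1). If we change coordinate $l_j$ of $h'$ on $c_j$, the result $E_j$-passes the tasks in $\mathcal{S}(C_j) \setminus \mathcal{S}(Y_j)$ by the choice of $c_j$. It $E_j$-passes those in $\mathcal{S}(C) \setminus \mathcal{S}(C_j)$ by the choice of $D_j$. This gives (G2). $\square$
\end{proof}

\begin{theorem}
\label{tree}
Assume $\diamondsuit$. Then there is a Suslin tree that adds a uniform Suslin $(\omega_1,\omega_2,2)$-forest.
\end{theorem}

\begin{proof}
Write $H_{\omega_1}$ as a continuous increasing union of countable sets $\langle P_\alpha : \alpha < \omega_1 \rangle$. Fix $\langle (Z_\alpha,X_\alpha) : \alpha < \omega_1 \rangle$, with $Z_\alpha \subseteq P_\alpha$ and $X_\alpha : \alpha \times \alpha \to 2$, that guesses $(Z \cap P_\alpha, X \restriction (\alpha \times \alpha))$ stationarily often, for all $Z \subseteq H_{\omega_1}$ and $X : \omega_1 \times \omega_1 \to 2$.

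We build a tree $T \subseteq \omega^{<\omega_1}$ with countable levels $T_\beta$, in which every node extends to all higher levels. Each $t \in T_\beta$ is labeled with an $I_\beta$-forest $F^t$, and labels increase along the tree. Certain limit ordinals $\alpha$ will be declared \emph{active}. For these we choose a node $t_\alpha \in T_\alpha$ and a scheme at $\alpha$ whose forest is $F^{t_\alpha}$. We then let $R_\alpha$ be the set of pairs $(u^0,u^1)$ of nodes of equal height, both extending $t_\alpha$, such that $(F^{u^0},F^{u^1})$ is good for this scheme. The relation $R_\alpha$ is symmetric, and it contains $(t_\alpha,t_\alpha)$ by Lemma~\ref{base}(a). We maintain:
\begin{enumerate}
\item[($*$)] If $(u^0,u^1) \in R_\alpha$ and $u^0 \subseteq w^0 \in T$, then $(w^0,w^1) \in R_\alpha$ for some $w^1 \supseteq u^1$.
\end{enumerate}

Label the root with the set of finite functions. Given $T_\beta$, use Lemma~\ref{partner} and close off in $\omega$ steps to get a countable set $\mathcal{G}$ of $I_{\beta+1}$-forests with two properties. First, each $F^t$, $t \in T_\beta$, has an extension in $\mathcal{G}$. Second, if $(u^0,u^1) \in R_\alpha$ has height $\beta$ and $F^{u^0} \subseteq G^0 \in \mathcal{G}$, then there is $G^1 \in \mathcal{G}$ extending $F^{u^1}$ such that $(G^0,G^1)$ is good for the scheme at $\alpha$. Give each $t \in T_\beta$ infinitely many immediate successors, and label them with all the extensions of $F^t$ in $\mathcal{G}$, allowing repetitions. This preserves $(*)$.

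At a limit $\gamma$, take a countable $M \prec H_{\omega_1}$ containing $T \restriction \gamma$, $Z_\gamma$, and the restrictions to $T \restriction \gamma$ of the relations $R_\alpha$, $\alpha<\gamma$. Call a branch of $T \restriction \gamma$ \emph{generic} if it meets all dense sets in $M$. Suppose $w^0$ is a generic branch through $u^0$, $(u^0,u^1) \in R_\alpha$, and $E \in M$ is dense. Applying $(*)$ once in each coordinate shows that
\[ \{ y^0 \supseteq u^0 : (\exists y^1 \in E)\ u^1 \subseteq y^1 \text{ and } (y^0,y^1) \in R_\alpha \} \]
is dense above $u^0$. This set is in $M$, so $w^0$ meets it. Repeating this for all $E$, we get a generic branch $w^1$ through $u^1$ such that $(w^0 \restriction \beta, w^1 \restriction \beta) \in R_\alpha$ for cofinally many $\beta<\gamma$.

Let $T_\gamma$ be a countable set of generic branches that covers $T \restriction \gamma$, and that contains such a $w^1$ for each $w^0 \in T_\gamma$ and each $\alpha,u^0,u^1$ as above. Label each new node with the union of the labels below it. Since $I_\gamma = \bigcup_{\beta<\gamma} I_\beta$, $(*)$ is preserved.

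Next we look for a node $t \in T_\gamma$ and tuples $(u_n,\beta_n,\beta'_n,i_n,k_n) \in Z_\gamma$, for $n<\omega$, such that each $k_n$ is a code, and
\[ u_n \subseteq t, \qquad i_n < \gamma, \qquad \beta_n < \beta'_n \leq \beta_{n+1}, \qquad \sup_n \beta_n = \gamma. \]
If these exist, we choose some, declare $\gamma$ active, and put $t_\gamma = t$. The scheme at $\gamma$ is given by $\langle (\beta_n, X_\gamma(i_n,\cdot), k_n) : n < \omega \rangle$. This completes the construction.

Every maximal antichain of $T$ is guessed by some $Z_\gamma$ that is a maximal antichain in $T \restriction \gamma$, and it is sealed there by genericity. So $T$ is a Suslin tree. In particular, it preserves cardinals and adds no countable sequences. The union of the labels along the generic branch is therefore a uniform $(\omega_1,\omega_2,2)$-forest. Let $\dot{F}$ be a name for it.

Suppose $\dot{F}$ is not forced to be Suslin. Then some $t^*$ forces, for some $\xi<\omega_2$, that $\xi$ is least such that $\dot{F} \restriction \xi$ is not Suslin, and that $\dot{A}$ is an uncountable maximal antichain in $\dot{F} \restriction \xi$. Let $X(i,j) = b_{e_\xi(i)}(j)$. Let $Z$ be the set of tuples $(u,\beta,\beta',i,k)$ such that, writing $(v,O)$ for the copy of the code $k$ at $e_\xi(i)$:
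\begin{enumerate}[(1)]
\item $t^* \subseteq u \in T$, and $\beta < \beta' \leq \dom(u)$.
\item $(v,O)$ is a $\beta$-test for $F^u$, with $\sup v = e_\xi(i)$ and $\rho(v) < \beta'$.
\item $u$ forces that every member of $O$ extends a member of $\dot{A}$.
\end{enumerate}
Lemma~\ref{tests} applies in the extension, and the tests it gives lie in $V$. So for each $\beta$, the nodes $u$ that occur with second entry $\beta$ in $Z$ are dense above $t^*$. Choose countably many such tuples whose nodes form a maximal antichain above $t^*$. For club many limit $\alpha > \dom(t^*)$, all tuples chosen for ordinals $\beta<\alpha$ lie in $P_\alpha$ and have $\dom(u),i < \alpha$. Take such an $\alpha$ at which $(Z,X)$ is guessed.

The search at $\alpha$ succeeds with any $t \in T_\alpha$ above $t^*$, so $\alpha$ is active. Whichever tuples were selected, they belong to $Z$. Hence $t_\alpha \supseteq t^*$, each $s_n = (n,e_\xi(i_n))$ is a task of the scheme at $\alpha$, and $t_\alpha$ forces that every member of $O^* = \bigcup_n O_{s_n}$ extends a member of $\dot{A}$.

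By Lemma~\ref{sat}(c), there are $\beta \geq \alpha$ and $C \in \mathcal{C} \cap I_\beta$ with $\bigcup_n v_{s_n} \subseteq C$. By $(*)$, there is a pair $(u^0,u^1) \in R_\alpha$ of height $\beta$. Suppose that for both $l<2$, some $h^l \in F^{u^l}_C$ extends no member of $O^*$. Then $(h^0,h^1)$ passes none of the tasks $s_n$, contrary to (G1). So for some $l$, every member of $F^{u^l}_C$ extends a member of $O^*$. By Lemma~\ref{count}, $u^l$ forces that $\dot{A}$ is countable. Since $u^l \supseteq t^*$, this is a contradiction. $\square$
\end{proof}

\begin{corollary}
\label{main}
Assume $\diamondsuit$. Then there is a thin Suslin $(\omega_1,\omega_2,2)$-forest that is closed under finite modifications, and hence Aronszajn. Its completion is a Suslin algebra of size $\aleph_2$ with no dense subset of size $\aleph_1$.
\end{corollary}

\begin{proof}
With $T$ as above, let $F^* = \bigcup_{t \in T} F^t$. Since every node extends to all higher levels, $F^*$ is a forest, and it is closed under finite modifications. For $z \in I_\beta$, the set $F^*_z = \bigcup_{t \in T_\beta} F^t_z$ is countable. Given $f_i \in F^{t_i}$ for $i<\omega_1$, two of the conditions $(t_i,\check{f}_i)$ are compatible in the c.c.c.\ forcing $T * \dot{F}$. The corresponding functions then have a common extension in some $F^t$. Thus $F^*$ is Suslin.

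By CH, the completion has size $\aleph_2^{\aleph_0} = \aleph_2$, whereas a c.c.c.\ algebra with a dense subset of size $\aleph_1$ has size $\aleph_1$. $\square$
\end{proof}

The width $\omega_2$ is optimal when $2^{\aleph_1} = \aleph_2$. Our proof uses the fact that its proper initial segments have size at most $\aleph_1$, and we have not been able to go further.

\begin{question}
Does $\diamondsuit$ imply that there is a Suslin $(\omega_1,2^{\aleph_1},2)$-forest closed under finite modifications?
\end{question}

\section{Influence of subcomplete forcing}

We now show that coherence cannot be added to Corollary~\ref{main}. It follows that for $\mu = \omega$, diamond cannot replace the generic in Theorem~\ref{small}, and square cannot be omitted from Theorem~\ref{square}. Let $\den(\mathbb{P})$ be the least size of a dense subset of $\mathbb{P}$. The following notion is due to Jensen \cite{jensen14}.

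\begin{definition}
$\mathbb{P}$ is \emph{subcomplete} if the following holds for all sufficiently large $\theta$. Suppose $H_\theta \subseteq N = L_\tau[A] \vDash \mathrm{ZFC}^-$ with $\theta<\tau$, and $\sigma : \bar{N} \to N$ is elementary, where $\bar{N}$ is countable, transitive, and full. Suppose $\sigma(\bar{\theta},\bar{\mathbb{P}},\bar{s}) = (\theta,\mathbb{P},s)$, and $\bar{G}$ is $\bar{\mathbb{P}}$-generic over $\bar{N}$. Then some condition forces that there is an elementary $\sigma' : \bar{N} \to N$ such that:
\begin{enumerate}[(1)]
\item $\sigma'(\bar{\theta},\bar{\mathbb{P}},\bar{s}) = (\theta,\mathbb{P},s)$.
\item $\den(\mathbb{P}) \cup \ran(\sigma')$ and $\den(\mathbb{P}) \cup \ran(\sigma)$ have the same Skolem hull in $N$.
\item $\sigma'[\bar{G}]$ is contained in the generic filter.
\end{enumerate}
\end{definition}

Fullness is a technical condition. All we use about it is that for regular $\tau$, every element of $N$ is in the range of some such $\sigma$. SCFA is the forcing axiom for subcomplete forcings and $\aleph_1$ dense sets. We quote the following from \cite{jensen14} and \cite{jensen09}; see also \cite{sakai}.

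\begin{theorem}[Jensen]
\label{jensen}
\begin{enumerate}[(a)]
\item Countably closed forcings are subcomplete. Under CH, so is Namba forcing.
\item Subcomplete forcings add no reals and preserve $\diamondsuit$.
\item Subcompleteness is preserved by two-step iterations, and by revised countable support iterations in which each step is nontrivial and collapses the size of the preceding iteration to $\aleph_1$. If such an iteration has inaccessible length $\xi$, and its proper initial segments have size $<\xi$, then it is their direct limit and is $\xi$-c.c.
\end{enumerate}
\end{theorem}

Coherence enters only through the next lemma.

\begin{lemma}
\label{hit}
Let $F$ be a coherent Suslin $(\omega_1,\omega_2,2)$-forest, and let $\langle g_i : i < \omega_1 \rangle$ be members of $F$ with pairwise disjoint domains. Suppose $M \prec H_\chi$ is countable and contains these objects, where $\chi$ is large. Then every $f \in F_{M \cap \omega_2}$ extends $g_i$ for some $i \in M$.
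\end{lemma}

\begin{proof}
By the c.c.c., there is $a \in F \cap M$ such that every extension of $a$ is compatible with uncountably many $g_i$. Let $f' \in F_{M \cap \omega_2}$ extend $a$. Each maximal antichain in $M$ is a subset of $M$, so $f'$ extends a member of $E \cap M$ for every dense $E \in M$. For $j \in M \cap \omega_1$, apply this to the set of conditions that are incompatible with $a$ or extend some $g_i$ with $i>j$. We find that $f' \supseteq g_i$ for infinitely many $i \in M$. Since $f$ and $f'$ differ at finitely many points, $f$ extends one of these. $\square$
\end{proof}

Let $\mathbb{Q}_F$ be $F$ ordered by end-extension, so that $g \leq f$ when $f = g \restriction \zeta$ for some $\zeta$. This is a relative of the P-ideal forcing of Abraham and Todor\v{c}evi\'{c} \cite{at}, without side conditions. Let $\mathbb{R}_F = \mathbb{Q}_F \times \Col(\omega_1,2^{\aleph_2})$.

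\begin{theorem}
\label{kill}
Assume CH, and let $F$ be a coherent Suslin $(\omega_1,\omega_2,2)$-forest. Then $\mathbb{R}_F$ is subcomplete, and it adds a chain of length $\omega_1$ in $F$.
\end{theorem}

\begin{proof}
Let $\sigma : \bar{N} \to N$, $\bar{s}$, and $\bar{G} = \bar{G}_0 \times \bar{G}_1$ be as in the definition, for $\mathbb{P} = \mathbb{R}_F$. We will find in $V$ an embedding $\sigma^*$, satisfying (1) and (2), such that $\sigma^*[\bar{G}]$ has a lower bound.

Namba forcing is definable in $N$, so it is in the range of $\sigma$. Apply its subcompleteness to $\sigma$, the parameter $(\bar{\mathbb{P}},\bar{s})$, and any Namba generic over $\bar{N}$. We get a condition and a name $\dot{\sigma}$ for an embedding. Let $\mathbb{B}$ be the completion of Namba forcing below that condition. Then $\dot{\sigma}$ is forced to satisfy (1) for $\mathbb{R}_F$. It also satisfies (2), since $\den(\mathbb{R}_F) \geq 2^{\aleph_2}$ is at least the density of Namba forcing. By (3) for Namba forcing, the range of $\dot{\sigma}$ contains every term of the Namba sequence, so it is cofinal in $\omega_2^V$.

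There are dense open sets $D_n \subseteq \mathbb{B}$, $n<\omega$, such that any descending sequence meeting all of them decides an elementary map $\sigma^* : \bar{N} \to N$ satisfying (1) and (2). Namely, for each $a \in \bar{N}$ we decide $\dot{\sigma}(a)$. We also decide a formula, finitely many ordinals below $\den(\mathbb{R}_F)$, and finitely many elements of $\bar{N}$, such that the formula defines $\sigma(a)$ from the ordinals and the $\dot{\sigma}$-images of these elements.

Let $\dot{g}$ name $\bigcup \dot{\sigma}[\bar{G}_0]$. It is forced that the domain of $\dot{g}$ is cofinal in $\omega_2^V$ and has a fixed countable order type, and that all proper initial segments of $\dot{g}$ are in $F$. Say that a condition $p \in \mathbb{B}$ has \emph{stem} $f \in F$ if $p$ forces that $f$ is an initial segment of $\dot{g}$, and the possible values of $\min(\dom(\dot{g}) \setminus \dom(f))$ below $p$ are unbounded in $\omega_2$. In that case, any $f' \in F$ that $p$ forces to be an initial segment of $\dot{g}$ is an initial segment of $f$.

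Conditions with stems are dense. Given $p$, let $i$ be least such that the possible values below $p$ of the $i$th point of $\dom(\dot{g})$ are unbounded. By CH, there are at most $\aleph_1$ possible values for the part of $\dot{g}$ before that point. One of them, $f$, is therefore compatible with unboundedly many values of the $i$th point. The meet of $p$ with the Boolean value of ``$f$ is an initial segment of $\dot{g}$'' has stem $f$.

It follows that if $p$ has stem $f$ and $n<\omega$, then there are $q_i \leq p$ in $D_n$, for $i<\omega_1$, with stems $f \cup g_i$, where the $g_i \in F$ have pairwise disjoint domains. To get $q_i$, first force the next point of $\dom(\dot{g})$ above the domains of all earlier $g_j$. Then extend into $D_n$, and extend again to a condition with a stem.

Take a countable $M \prec H_\chi$ containing $F$, $\mathbb{B}$, $\dot{g}$, and the sets $D_n$. Let $p_0 \in M$ have stem $f_0$, and fix $f \in F_{M \cap \omega_2}$ extending $f_0$. By the last paragraph and Lemma~\ref{hit}, we can recursively choose $p_{n+1} \leq p_n$ in $D_n \cap M$ with stem $f_{n+1} \subseteq f$. Let $\sigma^*$ be the embedding decided by this sequence. The function $\bigcup_n f_n$ is a restriction of $f$, so it is in $F$. Each member of $\sigma^*[\bar{G}_0]$ is forced by some $p_n$ to be an initial segment of $\dot{g}$, so $\bigcup_n f_n$ end-extends it. By countable closure, $\sigma^*[\bar{G}_1]$ also has a lower bound. Thus $\mathbb{R}_F$ is subcomplete.

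By taking $s$ to list a condition and countably many dense open sets, we also see that $\mathbb{R}_F$ adds no countable sequences of ordinals. The generic function for $\mathbb{Q}_F$ has domain cofinal in $\omega_2^V$, so this domain is uncountable. Its proper initial segments form the required chain. $\square$
\end{proof}

\begin{corollary}
Under SCFA and CH, no coherent $(\omega_1,\omega_2,2)$-forest is both Suslin and Aronszajn. Relative to a supercompact cardinal, this conclusion is consistent with $\diamondsuit^+$.
\end{corollary}

\begin{proof}
Given a coherent Suslin $F$, apply SCFA to $\mathbb{R}_F$ and the dense sets asserting that the domain of the first coordinate has order type at least $\gamma$, for $\gamma<\omega_1$. Sakai \cite{sakai} showed that SCFA is consistent with $\diamondsuit^+$, relative to a supercompact cardinal. $\square$
\end{proof}

For $\diamondsuit$ itself, we can compute the exact strength.

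\begin{theorem}
\label{mahlo}
The following are equiconsistent over ZFC:
\begin{enumerate}[(a)]
\item There is a Mahlo cardinal.
\item $\diamondsuit$ holds, and no coherent $(\omega_1,\omega_2,2)$-forest is both Suslin and Aronszajn.
\item $\diamondsuit$ holds, and there is no uniform Suslin $(\omega_1,\omega_2,2)$-forest.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (b) implies (c). By Theorem~\ref{square}, (c) implies that $\square_{\omega_1}$ fails, so that $\omega_2$ is Mahlo in $L$ by \cite{jensen72}.

Now assume $V = L$ and $\theta$ is Mahlo. Fix a diamond sequence on the inaccessibles below $\theta$ that guesses functions from $\theta$ to $V_\theta$. Define a revised countable support iteration $\langle \mathbb{P}_\xi : \xi \leq \theta \rangle$ as follows. Suppose the guess at $\xi$ is a sequence of $\mathbb{P}_\xi$-names, and in $V[G_\xi]$ the union of their values is a coherent Suslin $(\omega_1,\omega_2,2)$-forest $F'$. Then we force with $\mathbb{R}_{F'}$. In all cases, we finish the step with a countably closed collapse of $|\mathbb{P}_\xi|$ and the current $\aleph_2$ to $\aleph_1$.

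By Theorems~\ref{jensen} and~\ref{kill}, every $\mathbb{P}_\xi$ is subcomplete, so $\diamondsuit$ holds at every stage and in the final model $V[G]$. Moreover, $\mathbb{P}_\theta$ is $\theta$-c.c.\ and makes $\theta = \omega_2$.

Let $F \in V[G]$ be a coherent Suslin $(\omega_1,\theta,2)$-forest. By CH, each $F \restriction \zeta$ with $\zeta<\theta$ has size at most $\aleph_1$. By the $\theta$-c.c., $V$ contains a sequence $\langle \dot{F}_\zeta : \zeta < \theta \rangle$ of names for these sets, each of which lies in $V_\theta$ and is a name for a proper initial segment of the iteration. This sequence is guessed at some inaccessible $\xi$ such that $\mathbb{P}_\zeta,\dot{F}_\zeta \in V_\xi$, and $\dot{F}_\zeta$ is a $\mathbb{P}_\xi$-name, for all $\zeta<\xi$.

In $V[G_\xi]$ we have $\xi = \omega_2$, and $F' = \bigcup_{\zeta<\xi} F \restriction \zeta$ is a coherent $(\omega_1,\omega_2,2)$-forest. It is Suslin there, since an uncountable antichain in $F'$ would remain one in $F$. So the next step adds a chain of length $\omega_1$ in $F' \subseteq F$, and $F$ is not Aronszajn. Thus $V[G]$ satisfies (b). $\square$
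\end{proof}

\end{document}
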